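\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sr}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{On the two and one-half dimensional Vlasov--Poisson system\\
with an external magnetic field:\\
A short proof of the stability of confined steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

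\begin{document}
\maketitle

\begin{abstract}
We consider a two-component collisionless plasma that is held inside an infinite cylinder by an external magnetic field. Knopf and Weber proved by the energy-Casimir method that a class of confined steady states is stable under axially symmetric perturbations of the initial data. We give a short proof of their estimate, with explicit constants, by measuring how far the perturbed particle flow moves the steady state. No Casimir functional has to be constructed, and Jensen's inequality takes the place of the sharp logarithmic Hardy--Littlewood--Sobolev inequality. The argument also yields stability in $L^2$ for a larger class of perturbations.
\end{abstract}

\section{Introduction}

In a fusion device, a magnetic field has to keep the plasma away from the reactor wall. A confined equilibrium is of use only if it survives small disturbances. We study this question for a $\theta$-pinch in an infinitely long cylinder, where collisions are neglected and nothing depends on the axial coordinate $x_3$.

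The densities $f^\pm(t,x,p)\ge0$ of ions and electrons, with $x\in\R^2$ and $p\in\R^3$, then obey the \emph{two and one-half dimensional Vlasov--Poisson system}
\begin{subequations}\label{VP}
\begin{align}
&\partial_tf^\pm+p\cdot\partial_xf^\pm\pm(-\partial_xU+p\times B^0)\cdot\partial_pf^\pm=0,\\
&U=-2\ln|\cdot|*\rho_f,\qquad \rho_f=\int_{\R^3}(f^+-f^-)\dd p,\\
&f^\pm(0)=\mathring f^\pm .
\end{align}
\end{subequations}
In particular, $-\Delta_xU=4\pi\rho_f$. The external field $B^0=\curl_xA^0$ is static and axially symmetric. We write $r=|x|$, and $v_r,v_\varphi,v_3$ for the cylindrical components of a vector $v$. The steady states of interest have the form
\begin{equation}\label{ANS}
f_0^\pm=\vartheta^\pm(\E^\pm)\,\psi^\pm(\F^\pm,\G^\pm),
\end{equation}
where $U_0$ is the electric potential of $f_0$ and
\[
\E^\pm=\tfrac12|p|^2\pm U_0,\qquad \F^\pm=r(p_\varphi\pm A^0_\varphi),\qquad \G^\pm=p_3\pm A_3^0 .
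\]

The main result of Knopf and Weber \cite[Theorem~5.1]{KW} bounds a weighted $L^2$-distance between $f(t)$ and $f_0$, uniformly in time, in terms of the initial perturbation. We reprove it in full as Theorem~\ref{THM}. The starting point is the identity
\[
\big(f^\pm(t)-f_0^\pm\big)\circ Z_t^\pm=\big(\mathring f^\pm-f_0^\pm\big)+\big(f_0^\pm-f_0^\pm\circ Z_t^\pm\big),
\]
in which $Z_t^\pm$ is the characteristic flow of the perturbed solution. Only the last bracket needs to be estimated. Since the flow preserves $\F^\pm$ and $\G^\pm$, this amounts to comparing two values of the single function $\vartheta^\pm$. One line of calculus bounds their squared difference by the energy a particle has gained, up to a term with integral zero. Conservation of energy does the rest.

\paragraph{Comparison to related results in the literature.}
Confined steady states in a cylinder were constructed in \cite{Knopf,Weber,KW}; see \cite{BGS} for other geometries and \cite{HZ} for the spectral stability of Vlasov--Maxwell pinches. The only earlier proof of Theorem~\ref{THM} that we know of is the one in \cite{KW}. It uses the energy-Casimir method \cite{HMRW,Rein} in the version of Braasch, Rein and Vukadinovi\'c \cite{BRV}. A Casimir integrand is assembled from three pieces, one of which involves the inverse of $\vartheta^\pm$. The resulting functional is estimated from below in three cases, the last with four subcases, and separately from above. The field energy is handled by a positivity theorem from potential theory \cite{Landkof} and by the sharp logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}.

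In the present proof, Lemma~\ref{LEM:MAIN} replaces the construction of the functional and both estimates on it. The four subcases become one completed square in Lemma~\ref{LEM:LOW}(b). The two theorems on the field energy are not needed, because for a neutral radial charge this energy is the integral of a square, and neutrality supplies the factor $\frac12$ that otherwise comes from the sharp inequality (Lemma~\ref{LEM:W}).

Several of the underlying ideas are known. That a decreasing function of the energy minimizes the energy among its rearrangements goes back to Gardner \cite{Gardner}; quantitative versions are due to Marchioro and Pulvirenti \cite{MP} and to Lemou \cite{Lemou}. Burton \cite{Burton} transported a steady state by the perturbed flow in his work on the Euler equations. The primitive $\Theta$ used below is, up to a reflection, the Legendre transform of the usual Casimir integrand, and such transforms appear in \cite{WG}. Inequality \eqref{CALC} is the one-dimensional case of a standard estimate for convex functions with Lipschitz gradient \cite[Theorem~2.1.5]{Nesterov}. We prove what we use, so none of these results is invoked.

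As in \cite[Theorem~5.1]{KW}, the steady state and the classical solution are the given objects about which the theorem speaks. We do not reprove their existence, nor the separate Gronwall estimate of \cite{KW} for perturbations of the magnetic field.

\paragraph{Structure of this paper.}
Section~\ref{SEC:PRE} treats the characteristic flow and the field energy. Section~\ref{SEC:SS} lists the assumptions on the steady state and gives two lower bounds for the particle energy. The stability theorem is stated and proved in Section~\ref{SEC:STAB}.

\section{Preliminaries}\label{SEC:PRE}

We write $z=(x,p)\in\R^5$ and $\B_r=\{x\in\R^2:|x|\le r\}$. A function of $z$ is \emph{axially symmetric} if it is unchanged when $x$ and $(p_1,p_2)$ undergo the same rotation. The external potential is subject to the following condition.
\begin{enumerate}[label=(A0)]
\item $A^0\in C^2(\R^2;\R^3)$ has cylindrical components depending only on $r$, with $A_r^0\equiv0$ and $A_\varphi^0(0)=A_3^0(0)=0$.
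\end{enumerate}

A \emph{classical solution} of \eqref{VP} is a $C^1$ solution on $[0,\infty[\,\times\R^5$ whose support is bounded on bounded time intervals. For nonnegative data in $C_c^1$ there is exactly one \cite[Theorem~3.1]{KW}.\footnote{That theorem is stated for potentials in $C_b^2$. Its bound on the support does not involve the potential, so on each bounded time interval one may cut off $A^0$ outside the region reached by the particles.} By uniqueness, axially symmetric data give an axially symmetric solution.

For such a solution, let $Z_t^\pm\colon\R^5\to\R^5$ be the flow from time $0$ to time $t$ of
\[
\dot x=(p_1,p_2),\qquad \dot p=\pm(-\partial_xU+p\times B^0).
\]
This vector field is divergence free in $z$. Since $U$ is radial, the equations give $\frac{\mathrm d}{\mathrm dt}(rp_\varphi)=\mp p_r\partial_r(rA_\varphi^0)$ and $\dot p_3=\mp p_r\partial_rA_3^0$. Hence $Z_t^\pm$ is a \emph{measure preserving} diffeomorphism with
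\begin{equation}\label{FLOW}
f^\pm(t)\circ Z_t^\pm=\mathring f^\pm,\qquad \F^\pm\circ Z_t^\pm=\F^\pm,\qquad \G^\pm\circ Z_t^\pm=\G^\pm .
\end{equation}

Next, let $V\in C^2(\R^2)$ be radial with $-\Delta V=4\pi\sigma$. The divergence theorem gives Gauss's law
\begin{equation}\label{GAUSS}
V'(r)=-\frac{2m_\sigma(r)}{r},\qquad m_\sigma(r):=\int_{\B_r}\sigma\dd x .
\end{equation}
The field energy $\frac1{8\pi}\norm{\nabla V}_2^2$ is therefore
\[
W(\sigma):=\int_0^\infty m_\sigma(r)^2\,\frac{\mathrm dr}{r}\ \ge0 .
\]

\begin{lemma}\label{LEM:W}
Let $\sigma\in C(\R^2)$ be radial and supported in $\B_S$, $S>0$, with $\int\sigma\dd x=0$. Then, with $C=\frac12\ln\frac\pi2>0$,
\[
W(\sigma)\le\frac12\norm{\sigma}_1\int_{\R^2}|\sigma|\ln\frac{|\sigma|}{\norm{\sigma}_1}\dd x+\big(C+\ln(2S)\big)\norm{\sigma}_1^2 ,
\]
where the right-hand side is read as zero if $\sigma=0$.
\end{lemma}

\begin{proof}
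Let $N=\norm{\sigma}_1>0$. The positive and negative parts of $\sigma$ both have mass $N/2$, so $|m_\sigma|\le N/2$. Moreover, $m_\sigma(r)=0$ for $r\ge S$. Thus
\[
W(\sigma)\le\frac N2\int_0^S\int_{\B_r}|\sigma|\dd x\,\frac{\mathrm dr}r=\frac N2\int|\sigma|\ln\frac S{|x|}\dd x .
\]
Jensen's inequality for the probability measure $|\sigma|\dd x/N$ yields
\[
\int|\sigma|\ln\frac S{|x|}\dd x-\int|\sigma|\ln\frac{|\sigma|}N\dd x\le N\ln\int_{\B_S}\frac S{|x|}\dd x=N\ln(2\pi S^2)=2N\big(C+\ln(2S)\big).\qedhere
\]
\end{proof}

\section{Confined steady states}\label{SEC:SS}

Let $R_c$ be the radius of the reactor. We work under the hypotheses of \cite[Section~5]{KW}, namely (A0) and the conditions (S1)--(S4) below.
\begin{enumerate}[label=(S\arabic*)]
\item $\vartheta^\pm\in C^1(\R)\cap W^{1,1}(\R)$ is positive on $]-\infty,\E^\pm_{\max}[$ and zero elsewhere, for some $\E_{\max}^\pm>0$.
\item $\psi^\pm\in C^1(\R^2)$ is positive on $\{(\lambda,\mu):\pm\lambda<0\}$ and zero elsewhere, and $\psi^\pm(\lambda,\mu)\le\psi_*^\pm(\mu)$ for some $\psi_*^\pm\in L^1(\R)$.
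\item With $n^\pm:=\norm{\vartheta^\pm}_1\norm{\psi^\pm_*}_1$ and some $\tilde R\in\,]0,R_c[$, one has $A_\varphi^0(r)\ge\sqrt{2\E_{\max}^\pm+4\pi^2n^\pm r^2}$ for $r\ge\tilde R$ and both signs.
\end{enumerate}
Let $f_0$ be the steady state \eqref{ANS} and $\rho_0:=\rho_{f_0}$. This means that $U_0\in C^2(\R^2)$ is radial, solves $-\Delta U_0=4\pi\rho_0$, and is normalized by $U_0(0)=0$; it exists by \cite[Theorem~4.2]{KW}. We abbreviate
\[
\Psi^\pm:=\psi^\pm(\F^\pm,\G^\pm),\qquad \Omega^\pm:=\{\pm\F^\pm<0\}=\{\Psi^\pm>0\}.
\]

For completeness, we recall from \cite{Knopf,Weber} why $f_0$ is confined. Integrating first over $(p_1,p_2)$ gives $\int f_0^\pm\dd p\le2\pi n^\pm$, so $\pm U_0\ge-2\pi^2n^\pm r^2$ by \eqref{GAUSS}. On $\Omega^\pm$ we have $|p|>A_\varphi^0$, and (S3) then gives $\E^\pm\ge\E^\pm_{\max}$ for $r\ge\tilde R$. Hence $f_0$ has compact support in $\B_{\tilde R}\times\R^3$. Also $f_0^\pm\ne0$, because $\Omega^\pm$ contains points arbitrarily close to $z=0$.

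By \eqref{GAUSS}, $|U_0|$ now grows at most logarithmically, whereas $A_\varphi^0$ grows at least linearly. As in \cite{KW}, we fix any $r_0>0$ with
\begin{equation}\label{R0}
\min\{A_\varphi^0(r),r\}\ge\sqrt{2|U_0(r)|}\quad\text{for } r\ge r_0 .
\end{equation}
For a function, or a pair of functions, $h$ on $\R^5$, let $\RR(h)$ be the least $r\ge0$ such that $h$ vanishes for $|x|>r$. Put
\[
\Sr(h):=\max\{\RR(h),\RR(f_0)\},\qquad \xi(r):=\max_{\B_r}|U_0|,\qquad \E_{\min}^\pm:=\min_{\B_{\RR(f_0^\pm)}}(\pm U_0)\le0 .
\]
The last hypothesis is monotonicity.
\begin{enumerate}[label=(S4)]
\item $(\vartheta^\pm)'<0$ on $[\E_{\min}^\pm,\E_{\max}^\pm[$.
\end{enumerate}
We introduce two positive constants that depend on $\vartheta^\pm$ alone:
\[
K^\pm:=\E_{\max}^\pm+\frac{\norm{\vartheta^\pm}_1}{\vartheta^\pm(0)},\qquad L^\pm:=\max_{[-K^\pm,K^\pm]}|(\vartheta^\pm)'| .
\]
By (S4), $|\E_{\min}^\pm|\,\vartheta^\pm(0)\le\norm{\vartheta^\pm}_1$. Consequently,
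\begin{equation}\label{KL}
[\E_{\min}^\pm,\E_{\max}^\pm]\subset[-K^\pm,K^\pm],\qquad 0\le-(\vartheta^\pm)'\le L^\pm\ \text{ on }[\E_{\min}^\pm,\infty[ .
\end{equation}

\begin{lemma}\label{LEM:LOW}
The particle energy satisfies
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\E^\pm\ge\E_{\min}^\pm$ on $\Omega^\pm$,
\item $\E^\pm\ge-|\F^\pm|-\xi(r_0)$ on $\R^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a point of $\Omega^\pm$, either $\E^\pm\ge\E_{\max}^\pm$, or $f_0^\pm>0$ and hence $r\le\RR(f_0^\pm)$. In both cases the claim follows.

(b) This is clear for $r\le r_0$. For $r>r_0$ let $s=\sqrt{2|U_0(r)|}$. By \eqref{R0}, $|\F^\pm|\ge s|p_\varphi\pm A_\varphi^0|\ge s(s-|p|)$, and so
\[
\E^\pm+|\F^\pm|\ge\tfrac12|p|^2-\tfrac12s^2+s(s-|p|)=\tfrac12(|p|-s)^2\ge0.\qedhere
\]
\end{proof}

\section{Stability of confined steady states}\label{SEC:STAB}

We consider initial data in the sets
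\begin{align*}
Y&:=\Big\{g\in C_c^1(\R^5)^2\ \Big|\ g^\pm\ge0\text{ axially symmetric},\ \int\rho_g\dd x=\int\rho_0\dd x\Big\},\\
X&:=\big\{g\in Y\ \big|\ g^\pm/\Psi^\pm\in L^1(\Omega^\pm)\big\}.
\end{align*}
The set $X$ is the one used in \cite{KW}. Throughout this section, $\mathring f\in Y$, $f$ is the corresponding classical solution, and
\[
\sigma_t:=\rho_{f(t)}-\rho_0 .
\]

\subsection{The energy balance}

Relative to the steady state, conservation of energy takes the following form.

\begin{lemma}\label{LEM:EN}
For all $t\ge0$,
\[
\sum_\pm\int_{\R^5}\mathring f^\pm\,\big(\E^\pm\circ Z_t^\pm-\E^\pm\big)\dd z=W(\sigma_0)-W(\sigma_t).
\]
\end{lemma}

\begin{proof}
Let $m=m_{\sigma_t}(r)$ and $j_r=\int p_r(f^+-f^-)\dd p$. Integrating the Vlasov equations over $\B_r\times\R^3$ gives $\partial_tm=-2\pi rj_r$. As $\int\sigma_0\dd x=0$, it follows that $m$ vanishes for large $r$, locally uniformly in $t$. Near the axis, $m=O(r^2)$. The magnetic force does no work, so by \eqref{GAUSS} the derivative of $\E^\pm$ along a characteristic is $\mp p_r\partial_r(U-U_0)=\pm2p_rm/r$. Changing variables by means of \eqref{FLOW}, we find
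\[
\frac{\mathrm d}{\mathrm dt}\sum_\pm\int\mathring f^\pm\,(\E^\pm\circ Z_t^\pm)\dd z=\int_{\R^2}\frac{2m}r\,j_r\dd x=-\int_0^\infty2m\,\partial_tm\,\frac{\mathrm dr}r=-\frac{\mathrm d}{\mathrm dt}W(\sigma_t).\qedhere
\]
\end{proof}

\subsection{Estimate on the displacement of the steady state}

We measure the initial perturbation by
\[
D:=\sum_\pm\int_{\R^5}w^\pm|\mathring f^\pm-f_0^\pm|\dd z+W(\sigma_0),\qquad
w^\pm:=|\E^\pm|+\begin{cases}K^\pm&\text{on }\Omega^\pm,\\ |\F^\pm|+\xi(r_0)&\text{elsewhere.}\end{cases}
\]

\begin{lemma}\label{LEM:MAIN}
For all $t\ge0$,
\[
\sum_\pm\frac1{2L^\pm}\int_{\Omega^\pm}\frac{(f_0^\pm\circ Z_t^\pm-f_0^\pm)^2}{\Psi^\pm}\dd z+W(\sigma_t)\le D .
\]
\end{lemma}

\begin{proof}
Fix a species and omit the superscript. Define three functions of $z$ by
\[
a:=\E,\qquad b:=\E\circ Z_t,\qquad
\beta:=\begin{cases}\min\{b,\E_{\max}\}&\text{on }\Omega,\\-|\F|-\xi(r_0)&\text{elsewhere.}\end{cases}
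\]
By \eqref{FLOW}, the flow preserves $\F$, $\Psi$ and $\Omega$. Lemma~\ref{LEM:LOW} and \eqref{KL} therefore show that $a,\beta\ge\E_{\min}$ on $\Omega$, and that
\begin{equation}\label{BETA}
\beta\le b\quad\text{and}\quad|\beta-a|\le w\quad\text{on }\R^5 .
\end{equation}

Let $\Theta(e):=\int_e^\infty\vartheta(s)\dd s$. On $\Omega$ we have $\vartheta(\beta)=\vartheta(b)$ and $\Theta(\beta)=\Theta(b)$, since both functions vanish from $\E_{\max}$ on. By \eqref{KL}, on $\Omega$,
\begin{equation}\label{CALC}
\begin{aligned}
\frac{(\vartheta(a)-\vartheta(b))^2}{2L}
&=\int_a^\beta\big(\vartheta(a)-\vartheta(s)\big)\frac{-\vartheta'(s)}L\dd s\\
&\le\int_a^\beta\big(\vartheta(a)-\vartheta(s)\big)\dd s
=\vartheta(a)(\beta-a)+\Theta(b)-\Theta(a).
\end{aligned}
\end{equation}
This includes the case $\beta<a$, where both the sign of the integrand and the orientation are reversed.

Multiply \eqref{CALC} by $\Psi$ and integrate over $\Omega$. The function $h:=\Psi\,\Theta(a)$ is continuous and supported in $\supp f_0$, and $\Psi\,\Theta(b)=h\circ Z_t$. Because $Z_t$ preserves measure, the two terms containing $\Theta$ cancel. Since $f_0=\Psi\vartheta(a)$ and $f_0\circ Z_t=\Psi\vartheta(b)$, we are left with
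\[
\frac1{2L}\int_\Omega\frac{(f_0\circ Z_t-f_0)^2}\Psi\dd z
\le\int_{\R^5}f_0\,(\beta-a)\dd z
\le\int_{\R^5}\mathring f\,(b-a)\dd z+\int_{\R^5}w\,|\mathring f-f_0|\dd z .
\]
The last step uses $f_0=\mathring f+(f_0-\mathring f)$, $\mathring f\ge0$ and \eqref{BETA}. Now sum over both species and apply Lemma~\ref{LEM:EN}.
\end{proof}

\subsection{The stability result}

The following is \cite[Theorem~5.1]{KW}, with the constants made explicit.

\begin{theorem}\label{THM}
Assume \textnormal{(A0)} and \textnormal{(S1)--(S4)}, and set
\[
c_1^\pm:=\frac1{4L^\pm},\qquad c_2^\pm:=\max\Big\{K^\pm,\frac1{2L^\pm}\Big\},\qquad C:=\frac12\ln\frac\pi2 .
\]
These constants depend at most on $\vartheta^\pm$. For every $\mathring f\in X$, the classical solution $f$ of \eqref{VP} satisfies, for all $t\ge0$ and $q\in[1,\infty]$,
\begin{equation}\label{STA0}
\norm{f^\pm(t)-f_0^\pm}_{L^q(\{\pm\F^\pm\ge0\})}=\norm{\mathring f^\pm-f_0^\pm}_{L^q(\{\pm\F^\pm\ge0\})}
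\end{equation}
and, with $\sigma_0=\rho_{\mathring f}-\rho_0$,
\begin{align}
&\sum_\pm c_1^\pm\int_{\Omega^\pm}\frac{(f^\pm(t)-f_0^\pm)^2}{\Psi^\pm}\dd z\notag\\
&\le\sum_\pm\int_{\Omega^\pm}\Big(c_2^\pm+\frac{c_2^\pm\max\{\norm{\mathring f^\pm}_\infty,\norm{f_0^\pm}_\infty\}}{\Psi^\pm}+\frac{|p|^2}2+\xi\big(\Sr(\mathring f^\pm1_{\Omega^\pm})\big)\Big)|\mathring f^\pm-f_0^\pm|\dd z\notag\\
&\quad+\sum_\pm\int_{\{\pm\F^\pm>0\}}\Big(\pm\F^\pm+\xi(r_0)+\frac{|p|^2}2+\xi\big(\RR(\mathring f^\pm1_{\{\pm\F^\pm>0\}})\big)\Big)|\mathring f^\pm-f_0^\pm|\dd z\notag\\
&\quad+\frac12\norm{\sigma_0}_1\int_{\R^2}|\sigma_0|\ln\frac{|\sigma_0|}{\norm{\sigma_0}_1}\dd x+\big(C+\ln(2\Sr(\mathring f))\big)\norm{\sigma_0}_1^2 .\label{STA1}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{FLOW},
\begin{equation}\label{SPLIT}
\big(f^\pm(t)-f_0^\pm\big)\circ Z_t^\pm=\big(\mathring f^\pm-f_0^\pm\big)+\big(f_0^\pm-f_0^\pm\circ Z_t^\pm\big).
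\end{equation}
On the invariant set $\{\pm\F^\pm\ge0\}$ the last bracket vanishes, which gives \eqref{STA0}. On $\Omega^\pm$ we use $(u+v)^2\le2u^2+2v^2$, the invariance of $\Psi^\pm$ and Lemma~\ref{LEM:MAIN} to get
\[
\sum_\pm\frac1{4L^\pm}\int_{\Omega^\pm}\frac{(f^\pm(t)-f_0^\pm)^2}{\Psi^\pm}\dd z\le\sum_\pm\frac1{2L^\pm}\int_{\Omega^\pm}\frac{(\mathring f^\pm-f_0^\pm)^2}{\Psi^\pm}\dd z+D .
\]
It remains to compare the right-hand side with that of \eqref{STA1}. In the first sum, use $|\mathring f^\pm-f_0^\pm|\le\max\{\norm{\mathring f^\pm}_\infty,\norm{f_0^\pm}_\infty\}$ on one factor. In $D$, use $|\E^\pm|\le\frac12|p|^2+\xi(|x|)$. Wherever $\mathring f^\pm\ne f_0^\pm$, we have $|x|\le\Sr(\mathring f^\pm1_{\Omega^\pm})$ on $\Omega^\pm$ and $|x|\le\RR(\mathring f^\pm1_{\{\pm\F^\pm>0\}})$ on $\{\pm\F^\pm>0\}$, while $\{\F^\pm=0\}$ is a null set. Finally, Lemma~\ref{LEM:W} with $S=\Sr(\mathring f)$ bounds $W(\sigma_0)$ by the last line of \eqref{STA1}.
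\end{proof}

The singular weight $1/\Psi^\pm$ does not occur in $D$. We can therefore drop the integrability condition in the definition of $X$ if we ask for an unweighted estimate.

\begin{corollary}\label{COR}
Let $\Psi_{\max}^\pm$ be the maximum of $\Psi^\pm$ on $\supp f_0^\pm$. For every $\mathring f\in Y$ and $t\ge0$,
\[
\norm{f^\pm(t)-f_0^\pm}_2\le\norm{\mathring f^\pm-f_0^\pm}_2+\sqrt{2L^\pm\Psi_{\max}^\pm D}.
\]
\end{corollary}

\begin{proof}
If $f_0^\pm(Z_t^\pm(z))\ne f_0^\pm(z)$, then $z$ or $Z_t^\pm(z)$ lies in $\{f_0^\pm>0\}$, and so $0<\Psi^\pm(z)\le\Psi_{\max}^\pm$. Hence $\norm{f_0^\pm\circ Z_t^\pm-f_0^\pm}_2^2\le2L^\pm\Psi^\pm_{\max}D$ by Lemma~\ref{LEM:MAIN}. The claim follows from \eqref{SPLIT}.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Suppose that the data $\mathring f\in Y$ are supported in a fixed ball of $\R^5$, and let $\delta=\sum_\pm\norm{\mathring f^\pm-f_0^\pm}_2$. The Cauchy--Schwarz inequality gives $m_{\sigma_0}(r)^2\le\pi r^2\norm{\sigma_0}_2^2$ and then $D\le c(\delta+\delta^2)$, where $c$ depends only on the ball, the steady state and $r_0$. Corollary~\ref{COR} thus gives Lyapunov stability in $L^2$ within this class. Unlike in \cite[Remark~5.2]{KW}, $\psi^\pm$ need not be bounded.
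\item Lemma~\ref{LEM:MAIN} also controls the electric field, since $\norm{\partial_xU(t)-\partial_xU_0}_2^2=8\pi W(\sigma_t)\le8\pi D$.
\item The strict inequality in (S4) was never used. All results remain true if $(\vartheta^\pm)'\le0$ on $[\E_{\min}^\pm,\E_{\max}^\pm]$.
\end{enumerate}
\end{remark}

\end{document}
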